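# Integrable dynamics of Toda-type on non-planar lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santini, Doliwa and Nieszporski found Toda-type systems on the square and triangular lattices. We show that both are reductions of one system on the non-planar king's lattice, associated with the general self-adjoint 9-point scheme, and we solve its constraints completely. This system begins an infinite family. For every $p\ge1$, the self-adjoint scheme coupling all $4p$ boundary nodes of each cell of a square mesh carries $4p$ infinite sequences of independent commuting flows. We integrate the flows generated by finitely many lattice lines for arbitrary nondegenerate data, and construct Darboux–Bäcklund transformations commuting with all the flows.

## 1. Introduction

The Toda lattice [1]
$$\ddot q_m=e^{q_{m+1}-q_m}-e^{q_m-q_{m-1}}\tag{1}$$
is an isospectral deformation of a self-adjoint 3-point scheme [2]. In two dimensions one follows Manakov [3] and preserves a single energy level:
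$$\dot L+LM+M^{T}L=0 .\tag{2}$$
This equation makes the Lax pair $L\Psi=0$, $\dot\Psi=M\Psi$ compatible.

Suitable difference operators $L$ were identified through their Laplace transformations [4] and Darboux transformations [5, 6]. A Toda law on the square lattice was found in [7] and related to a Lotka–Volterra equation in [9]. Santini, Doliwa and Nieszporski [8] then obtained rotationally invariant systems on the square and triangular lattices, with $\tau$-functions and Darboux–Bäcklund transformations (DBTs). Their coupling graphs are planar, and their schemes descend from the discrete Moutard equation, for which Grushevsky and Krichever [10] constructed a commuting hierarchy. Algebro-geometric classes of difference operators are studied in [11]. We know of no Toda-type system for a general self-adjoint scheme with crossing bonds.

Here we remove the restrictions to planar graphs and to one field per cell. We obtain:

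* an explicit system for the 9-point scheme that contains both systems of [8], together with the general solution of its constraints;
* commuting hierarchies for an infinite family of non-planar schemes;
* a closed solution of the Cauchy problem for the flows generated by finitely many lines;
* DBTs for all these systems.

The Wronskian of two solutions on a graph goes back to Novikov [12]. Our flows are lattice versions of the squared eigenfunction symmetries of the BKP hierarchy [13, 14]. They are built from one-sided solutions, which play the role of the formal wave solutions of [10]. The DBTs are modelled on the Pfaffian Moutard transformation [15]. The proofs below do not rely on these works.

Section 2 treats the 9-point scheme, §3 the hierarchies, and §4 the DBTs.

## 2. Dynamics on the king's lattice

The king's lattice is $\mathbb Z^2$ with every site joined to its eight neighbours. As in [8], numerical subscripts denote shifts, $f_{\pm i}=T_i^{\pm1}f$. We put $T_3=T_1^{-1}T_2$ and $T_4=T_1T_2$. All fields are real or complex. The general self-adjoint scheme is
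$$L\Psi:=A\Psi_1+A_{-1}\Psi_{-1}+B\Psi_2+B_{-2}\Psi_{-2}+C\Psi_3+C_{-3}\Psi_{-3}+D\Psi_4+D_{-4}\Psi_{-4}-F\Psi=0.\tag{3}$$

We look for $M$ on the same star, $M_{v,v+a}=\frac12\mu_a(v)L_{v,v+a}$, with $\mu_0=0$. A diagonal term of $M$ can be removed by a time-dependent gauge transformation $\Psi\to\Gamma^{-1}\Psi$, $L\to\Gamma L\Gamma$, where $\Gamma$ is diagonal. The entries of (2) are
$$2\dot L_{v,v+e}=-\sum_{a+b=e}L_{v,v+a}L_{v+a,v+e}\,(\mu_b+\mu_{-a})(v+a).\tag{4}$$

### 2.1 Rotationally invariant dynamics

If $a$ is a diagonal step, (4) with $e=2a$ gives $\mu_{-a}=-\mu_a$. For $ABCD\neq0$ there is therefore no loss of generality in setting
$$2M\Psi=\xi^+A\Psi_1-\xi^-A_{-1}\Psi_{-1}+\eta^+B\Psi_2-\eta^-B_{-2}\Psi_{-2}+\zeta(C\Psi_3-C_{-3}\Psi_{-3})+\chi(D\Psi_4-D_{-4}\Psi_{-4}).\tag{5}$$

**Theorem 1.** *For the operators (3) and (5), equation (2) is equivalent to a determined system of eleven equations for eleven fields. It consists of the evolution equations*
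$$\begin{aligned}
\dot F&=(A^2\xi^+)_{-1}-A^2\xi^-_1+(B^2\eta^+)_{-2}-B^2\eta^-_2+(C^2\zeta)_{-3}-C^2\zeta_3+(D^2\chi)_{-4}-D^2\chi_4,\\
2\dot A&=A[\xi^+F-(\xi^-F)_1]+BC_1(\eta^-+\zeta)_2-[BC(\eta^++\zeta)]_{-3}+B_1D(\eta^-+\chi)_4-[BD(\eta^++\chi)]_{-2},\\
2\dot B&=B[\eta^+F-(\eta^-F)_2]+AC_1(\xi^--\zeta)_1-A_3C(\xi^+-\zeta)_3+A_2D(\xi^-+\chi)_4-[AD(\xi^++\chi)]_{-1},\\
2\dot C&=C[\zeta F-(\zeta F)_3]+A_3B(\xi^-+\eta^-)_2-[AB(\xi^++\eta^+)]_{-1},\\
2\dot D&=D[\chi F-(\chi F)_4]+AB_1(\xi^--\eta^+)_1-A_2B(\xi^+-\eta^-)_2,
\end{aligned}\tag{6}$$
*and the constraints*
$$\begin{aligned}
A_{-1}A(\xi^+-\xi^-)&=C_1D_{-1}(\chi+\zeta)_2-[CD(\chi+\zeta)]_{-2},\\
A_{-1}D(\chi-\xi^-)&=A_2D_{-1}(\chi-\xi^+)_2,\\
AC(\zeta+\xi^+)&=A_3C_1(\zeta+\xi^-)_2,\\
B_{-2}B(\eta^+-\eta^-)&=C_1D_{-2}(\chi-\zeta)_1-C_{-2}D_{-1}(\chi-\zeta)_{-1},\\
B_{-2}D(\chi-\eta^-)&=B_1D_{-2}(\chi-\eta^+)_1,\\
BC_{-3}(\zeta-\eta^+)&=B_{-3}C_1(\zeta-\eta^-)_1 .
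\end{aligned}\tag{7}$$

*Proof.* Up to sign, $e$ takes thirteen values in (4). The values $(0,0),(1,0),(0,1),(-1,1),(1,1)$ give (6). The values $(2,0),(2,1),(2,-1),(0,2),(1,2),(-1,2)$ give shifts of (7). For $e=(\pm2,2)$ the equation holds identically. ∎

We refer to the successive lines as (6a), (6b), and so on.

**Remark 1.** Equation (4) is covariant under all symmetries of the square, so the system is invariant under a $\pi/2$-rotation. It is also invariant under the reflection
$$T_1\leftrightarrow T_2,\quad A\leftrightarrow B,\quad C\to C_{-3},\quad \xi^\pm\leftrightarrow\eta^\pm,\quad \zeta\to-\zeta .\tag{8}$$

### 2.2 Reductions to the triangular and square lattices

Let $AB\ne0$ and $D=0$. Then $\chi$ drops out, and (7b), (7e) are empty. Equations (7a), (7d) give $\xi^\pm=\xi$ and $\eta^\pm=\eta$, while (6e) becomes
$$AB_1(\xi-\eta)_1=A_2B(\xi-\eta)_2 .$$
Together with (6a)–(6d), (7c) and (7f), this is exactly the triangular system of [8, §3.1].

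If also $C=0$, then (6d) becomes $AB(\xi+\eta)=A_2B_1(\xi+\eta)_4$, and we obtain the square system of [8, §2.1]. Thus all the dynamics of [7, 8], and (1) with them, are reductions of (6), (7).

### 2.3 Solution of the constraints

Fix a column of the lattice. Let $\theta,\varphi$ be functions on it satisfying
$$A_{-1}\theta+D_{-1}\theta_2+C_{-2}\theta_{-2}=0,\qquad A\varphi+C_1\varphi_2+D_{-2}\varphi_{-2}=0.\tag{9}$$
Let the six auxiliary fields vanish off the column, and on it put
$$\eta^\pm=\zeta=\chi=\theta\varphi,\qquad A\xi^+=\theta(D_{-2}\varphi_{-2}-C_1\varphi_2),\qquad A_{-1}\xi^-=\varphi(D_{-1}\theta_2-C_{-2}\theta_{-2}).\tag{10}$$
The reflection (8) gives analogous fields for each row.

**Theorem 2.** *Let $ABCD\neq0$ everywhere. For each column or row, these fields span a 4-dimensional space of solutions of (7). Every solution of (7) is uniquely a sum of elements of these spaces, one for each column and each row.*

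*Proof.* The fields (10) satisfy (7d)–(7f) trivially. By (9),
$$\begin{aligned}
A_{-1}(\chi-\xi^-)&=-2D_{-1}\theta_2\varphi,& A(\chi-\xi^+)&=-2D_{-2}\theta\varphi_{-2},\\
A_{-1}(\zeta+\xi^-)&=-2C_{-2}\theta_{-2}\varphi,& A(\zeta+\xi^+)&=-2C_1\theta\varphi_2 .
\end{aligned}$$
These identities give (7b) and (7c). Put $a=D_{-1}\theta_2$, $b=C_{-2}\theta_{-2}$, $c=C_1\varphi_2$, $d=D_{-2}\varphi_{-2}$. Then (7a) is the identity $(a+b)(c-d)+(c+d)(a-b)=2(ac-bd)$.

The fields determine $\theta\varphi,\ \theta_2\varphi,\ \theta\varphi_2,\ \theta_2\varphi_2$ linearly. Hence (10) is injective on the tensor product of the two solution spaces of (9), which has dimension 4.

Conversely, take $(\chi+\zeta,\ \chi-\xi^\pm)$ and $(\chi-\zeta,\ \chi-\eta^\pm)$ as the six unknowns. Equations (7a)–(7c) involve only the first triple, on a single column. They define an invertible first order recursion for the four quantities $(\chi+\zeta)_{-2}$, $\chi+\zeta$, $\chi-\xi^\pm$. Their solution space thus has dimension 4 and is exhausted by (10), for which the second triple vanishes. The second triple is treated by reflection. ∎

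## 3. Dynamics on the subdivided lattices

Fix $p\ge1$ and divide each edge of the square grid into $p$ equal *links*. Their endpoints $x=(x^1,x^2)$ are the *nodes*. Each closed unit square $f$, called a *cell*, has $4p$ nodes. We give it a symmetric $4p\times4p$ matrix $K^f$ with zero diagonal, and consider
$$(L\Psi)_x:=\sum_{f\ni x}(K^f\Psi)_x-F_x\Psi_x=0 .\tag{11}$$
For $p=1$ this is (3), with $A$ and $B$ shared between adjacent cells. In general it is the sparsity pattern of finite elements of degree $p$ after elimination of the interior nodes.

A diagonal of a cell leaves $2p-1$ nodes strictly on each side. We call the block of $K^f$ coupling these two sets a *corner block*. The operator $L$ is *nondegenerate* if all corner blocks are invertible, and we assume this from now on. For $p=1$ it means $CD\neq0$.

### 3.1 Potentials and one-sided solutions

A *corner* is a pair $(f,x)$ with $x$ a node of $f$. At a corner, $h$ and $h'$ denote the links before and after $x$ on the counterclockwise boundary of $f$. We use the linear forms
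$$Q(\Psi)=\Psi_x,\qquad \Pi(\Psi)=(K^f\Psi)_x .$$
A *potential* of two solutions $\Phi,\Psi$ is a function $\omega$ on links with the jumps
$$\omega_{h'}-\omega_h=(Q\wedge\Pi)(\Phi,\Psi):=Q(\Phi)\Pi(\Psi)-\Pi(\Phi)Q(\Psi).\tag{12}$$
The jumps sum to zero around a cell because $K^f$ is symmetric, and around a node by (11). So $\omega$ exists, and it is unique up to a constant.

Suppose that $\theta$ vanishes for $x^i\le k$ and $\varphi$ vanishes for $x^i\ge l+1$. Their potential is constant on each of these half-planes. Let $\langle\theta,\varphi\rangle$ be the second constant minus the first. It is zero if $k>l$.

**Lemma.** *(a) A function on a rectangle of cells that satisfies (11) at the interior nodes extends to a global solution. In particular, the values of a solution on one cell can be prescribed freely.*

*(b) There are solutions $\theta_I,\varphi_I$, indexed by $I=(i,k,a)$ with $i\in\{1,2\}$, $k\in\mathbb Z$, $1\le a\le2p$, such that*
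$$\theta_I=0\ \text{ for }x^i\le k,\qquad \varphi_I=0\ \text{ for }x^i\ge k+1,\qquad\langle\theta_{ika},\varphi_{ilb}\rangle=\delta_{kl}\delta_{ab}.\tag{13}$$

*Proof.* Let $\mathcal A_k$ be the block of $L$ with rows $k\le x^1<k+1$ and columns $k<x^1\le k+1$. Consider the system $\mathcal A_ky=s$.

* By one corner block, the equations with $l\le x^2<l+1$ determine the unknowns with $l<x^2\le l+1$ from the lower ones.
* By the other, the equations with $l<x^2\le l+1$ determine the unknowns with $l\le x^2<l+1$ from the higher ones.

Use the first rule for $l\ge1$ and the second for $l\le-1$. There remain $3p-1$ unknowns and $p-1$ equations. These equations are independent, since they contain distinct rows of a corner block. Hence $\mathcal A_k$ is onto, with kernel of dimension $2p$. By symmetry the same holds for $\mathcal A_k^T$ and for the horizontal layers.

Surjectivity lets us continue solutions layer by layer. For (a), continue first to the vertical strip containing the rectangle, and then to the right and left.

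For (b), take $i=1$. Each element of $\ker\mathcal A_k$ is the *leading part* of a solution $\theta$ vanishing for $x^1\le k$. Each element of $\ker\mathcal A_k^T$ is the leading part of a solution $\varphi$ vanishing for $x^1\ge k+1$. Let $\sigma$ be the indicator of $x^2>0$. Summing (12) along the bottom of the row of cells $0\le x^2\le1$ gives
$$\langle\theta,\varphi\rangle=\sum_{x^2\le0<y^2}L_{xy}(\theta_x\varphi_y-\theta_y\varphi_x)=-\varphi\cdot\mathcal A_k(\sigma\theta).$$

This pairing of the two kernels is nondegenerate. Indeed, for finitely supported $s$, solve $\mathcal A_ky^\pm=s$ with $y^+$ vanishing far below and $y^-$ vanishing far above. Put $\theta=y^+-y^-$. Then $y^+-\sigma\theta$ has finite support, so $\varphi\cdot s=-\langle\theta,\varphi\rangle$. A leading part $\varphi$ orthogonal to every $\theta$ is therefore zero.

Choose $\theta_{1ka}$ whose leading parts form bases, and $\varphi_{1lb}$ with the dual leading parts. Correct $\varphi_{1lb}$ successively by solutions of levels $l-1,l-2,\dots$ to obtain (13). The correction is finite at each node. The case $i=2$ is symmetric. ∎

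Collect all the $\theta_I,\varphi_I$ in a row $u=(u_\alpha)$. Let $w_\alpha(\Psi)$ be the potential of $(u_\alpha,\Psi)$ that is zero on the half-plane assigned to $u_\alpha$ in (13). At each link it is a finite combination of values of $\Psi$. Let $w$ be the column $(w_\alpha)$, and put $\Lambda_{\alpha\beta}=w_\alpha(u_\beta)$.

The sum $\Lambda_{\alpha\beta}+\Lambda_{\beta\alpha}$ has no jumps. It is zero when the two half-planes share a link, and otherwise it is the pairing in (13). Thus, in $(\theta,\varphi)$ blocks,
$$\Lambda+\Lambda^T=g:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{14}$$

### 3.2 The hierarchy

The phase space consists of the nondegenerate $(K,F)$ together with solutions $u$ satisfying (13). A *flow* is a vector field on this space, each component of which is a rational function of finitely many coordinates.

Write $k_I$ for the level $k$ of an index $I$. Call a matrix $X=(X_{IJ})$ *banded* if it couples only indices with the same $i$ and with $|k_I-k_J|$ bounded. Choose a link $h(x)$ at each node $x$, and set
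$$Z=\begin{pmatrix}0&X\\-X^T&0\end{pmatrix},$$
$$\partial_X\Psi_x=u_xZw_{h(x)}(\Psi),\qquad \partial_X\omega_h=-w_h(\Phi)^TZw_h(\Psi),\qquad \partial_Xu_x=-u_xZ\Lambda_{h(x)}^T.\tag{15}$$

At a given node or link, $\theta_I$ and its potentials vanish for large $k_I$. Likewise, $\varphi_I$ and its potentials vanish for large $-k_I$. Together with (14), this makes all sums in (15) and below finite. In particular, the first formula has the form $\partial_X\Psi=M_X\Psi$, with $M_X$ a difference operator of finite range.

**Theorem 3.** *For every banded $X$, formulas (15) extend uniquely to a flow preserving (11)–(13). Thus the Lax pair $L\Psi=0$, $\partial_X\Psi=M_X\Psi$ is compatible. Moreover,*
$$[\partial_{X'},\partial_X]=\partial_{[X,X']}.\tag{16}$$

*Proof.* We write $\partial=\partial_X$.

*Uniqueness.* Suppose that a variation $\delta$ preserves (11), (12) and fixes all solutions and potentials. Then $Q\wedge(\delta K^f\,\Psi)_x=0$ at each corner. Values on a cell are arbitrary, so $\delta K^f=0$, and then $\delta F=0$.

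*The equations for $K$ and $F$.* At a corner introduce the rows $q=Q(u)$, $r=\Pi(u)$ and the number $s=qZr^T$. Since $w_{h'}-w_h=q^T\Pi-r^TQ$ and $Z$ is skew,
$$qZw_{h'}=qZw_h-sQ,\qquad rZw_{h'}=rZw_h-s\Pi .\tag{17}$$
So a different choice of $h(x)$ changes $\partial\Psi_x$ only by a multiple of $\Psi_x$.

Put $a=qZw_h$ and $b=rZw_{h'}$. By (17), the jump of $-w(\Phi)^TZw(\Psi)$ is
$$-\Pi\otimes(a-sQ)+Q\otimes b+a\otimes\Pi-(b+s\Pi)\otimes Q=a\wedge\Pi+Q\wedge b .$$
On the other hand, $\partial Q=a+\gamma Q$ for some number $\gamma$, and
$$\partial\Pi=((\partial K^f)\Psi)_x+b+\rho,\qquad \rho=\sum_yK^f_{xy}\,u_yZ(w_{h(y)}-w_{h'}).$$
By (17) and (12), $\rho$ is a linear form in the values of $\Psi$ on $f$. For $y\ne x$ we define
$$\partial K^f_{xy}=-\text{(coefficient of $\Psi_y$ in $\gamma\Pi+\rho$)}.\tag{18}$$
Then $\partial(Q\wedge\Pi)=a\wedge\Pi+Q\wedge b$, so (12) is preserved.

Being jumps, the forms $\partial(Q\wedge\Pi)$ sum to zero around every cell and node. Around a cell this gives $\sum_{x,y}\partial K^f_{xy}\,Q_x\wedge Q_y=0$, so $\partial K^f$ is symmetric. Around a node it gives
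$$Q\wedge\Big(\partial\sum_f\Pi-F_x\,\partial Q\Big)=0 .$$
The bracket is therefore a multiple of $Q$, and we define $\partial F_x$ to be the multiplier. This preserves (11). The multiplier depends on finitely many coordinates, as one sees by evaluating the bracket on a solution with $\Psi_x=1$ constructed in the Lemma.

*Preservation of (13).* By (14), $\partial u=M_Xu-uZg$. The last term consists of solutions, so $Lu=0$ is preserved.

Let $x$ lie in the half-plane where $u_\alpha$ vanishes. At $h(x)$ the form $w_\alpha$ is a multiple of $Q_x$. Hence $\partial u_\alpha(x)$ is a multiple of $u_xZu_x^T=0$.

Next, $\partial w$ has the same jumps as $-\Lambda^TZw+gZw=\Lambda Zw$. The $\alpha$-components of both vanish on the half-plane of $u_\alpha$, so the two are equal. Applying this to $\Psi=u$, with its extra term $-uZg$, we obtain
$$\partial w=\Lambda Zw,\qquad\partial\Lambda=-\Lambda Z\Lambda^T .\tag{19}$$
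Since $\partial\Lambda$ is skew, (14) is preserved, and with it the pairings in (13).

*Commutators.* By (15) and (19),
$$\partial_{X'}\partial_X\Psi=-uZ'\Lambda^TZw+uZ\Lambda Z'w .$$
Antisymmetrizing and using (14) gives $uZ''w$, where $Z''=ZgZ'-Z'gZ$. The same computation gives $-uZ''\Lambda^T$ for $u$ and $-w^TZ''w$ for $\omega$. Block multiplication shows that $Z''$ corresponds to $[X,X']$. By uniqueness, (16) also holds on $K$ and $F$. ∎

### 3.3 The first flows and independence

**Proposition.** *Let $p=1$ and $ABCD\ne0$. Up to an infinitesimal gauge transformation, the deformations (5)–(7) are exactly the $\partial_X$ with $X_{IJ}=0$ unless $k_J=k_I+1$.*

*Proof.* By Theorem 2, linearity and reflection, it suffices to take a single entry $X_{IJ}=-1$ with $i=1$. The leading parts of $\theta=\theta_I$ and $\varphi=\varphi_J$ lie on the same column and satisfy (9). On the link going up from a site of this column, (12) gives, modulo multiples of $\Psi$,
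$$\varphi\,w_\theta-\theta\,w_\varphi\equiv\theta\varphi(B\Psi_2+C\Psi_3+D\Psi_4)-C_1\theta\varphi_2\Psi_1-D_{-1}\theta_2\varphi\Psi_{-1}.$$
Subtracting $\frac12\theta\varphi\,L\Psi=0$ yields (5) with the fields (10). Off the column, $\partial_X\Psi_x$ is a multiple of $\Psi_x$ by (17). Hence $\partial_X\Psi=(M+\gamma)\Psi$ with $\gamma$ diagonal.

By (7), the symmetric operator $\partial_XL+L(M+\gamma)+(M+\gamma)^TL$ is a 9-point operator. It annihilates all solutions, so by part (a) of the Lemma each of its rows is a multiple of the corresponding row of $L$. Symmetry makes the multiplier constant. It vanishes far from the column, so it is zero. ∎

Let $X^{iaj}$ have the entries $1$ at $\big((i,k,a),(i,k+j,a)\big)$ for all $k\in\mathbb Z$, and zeros elsewhere.

**Theorem 4.** *For every $p$, the flows of the matrices $X^{iaj}$, with $i\in\{1,2\}$, $1\le a\le2p$ and $j\ge1$, commute. No nontrivial linear combination of them acts on $L$ as a gauge transformation throughout the phase space.*

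*Proof.* The matrices commute, so the flows commute by (16).

Let $\mathfrak n$ be the linear space of banded $X$ that act on $L$ as a gauge transformation at every point. We show that no $X\in\mathfrak n$ has an entry $X_{IJ}\ne0$ with $k_I<k_J$. By reflection we may take $i=1$.

Let $E_{IJ}$ denote the matrix units. Let $U$ be a rescaling of one index, or $U=1+tE_{I'I}$ with $k_{I'}>k_I$ and the same $i$. The substitution $\theta\to\theta U$, $\varphi\to\varphi U^{-T}$ preserves (13) and replaces $X$ by $UXU^{-1}$. So $\mathfrak n$ is stable under these conjugations. If $X_{IJ}\neq0$, rescaling $I$ and $J$ shows that $E_{IJ}\in\mathfrak n$. A conjugation of the second kind then lets us assume $k_J=k_I+1$.

Now take for $L$ the direct sum of two operators. The first is a 9-point scheme on $\mathbb Z^2$ with $ABCD\neq0$. The second couples each remaining node only to the facing nodes across its two cells. This $L$ is nondegenerate. Choose $u$ compatible with the direct sum, with $\theta_I,\varphi_J$ in the first summand. By the Proposition, the flow acts there through (6) and (10), up to sign and gauge.

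At one site of the column choose $\theta=\varphi=0$, $\theta_2=C_{-2}$ and $\varphi_2=D_{-2}$. Then (6a) gives
$$\dot F_1=C_1D_{-2}(D_{-1}D_{-2}-C_1C_{-2}),$$
which is nonzero for suitable $L$. However, every coupling with an endpoint at least two columns to the right is stationary. If $\dot L=-\gamma L-L\gamma$, then $\gamma_x+\gamma_y=0$ on all these bonds. They contain triangles, so $\gamma=0$ to the right of the column. This forces $\dot F_1=0$, a contradiction. ∎

### 3.4 Integration of the flows

**Theorem 5.** *Let $X$ have finitely many nonzero entries, and take any initial point of the phase space. At each link put*
$$Y=(e^{tZg}-1)g,\qquad G=(1+Y\Lambda^T)^{-1}Y .$$
*With initial values on the right-hand sides, the flow is*
$$\Psi(t)=\Psi+uGw,\qquad \omega(t)=\omega-w(\Phi)^TGw(\Psi),\qquad u(t)=u(1-G\Lambda^T).\tag{20}$$
*Each coefficient $K^f_{xy}(t)$ and $F_x(t)$ is a rational function of these quantities, and is meromorphic on the whole complex $t$-plane.*

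*Proof.* The matrices $Y$ and $G$ are supported on a fixed finite set of indices. We have $\dot Y=Z(1+gY)$ and $(1+Y\Lambda^T)^{-1}=1-G\Lambda^T$. By (14),
$$(1+gY)(1-\Lambda^TG)=1-\Lambda^TG+gG=1+\Lambda G .$$
Hence $\dot G=(1-G\Lambda^T)Z(1+\Lambda G)$, with $G(0)=0$. The matrix $-G^T$ solves the same problem, so $G$ is skew.

Differentiation now shows that (20), together with $w(t)=(1+\Lambda G)w$ and $\Lambda(t)=\Lambda(1-G\Lambda^T)$, solves the closed system (15), (19). These functions therefore sum the formal series $e^{t\partial_X}$.

Take $4p$ solutions that are initially independent on a cell. Then (12) expresses $K^f(t)$ rationally through them and their potentials, and (11) gives $F(t)$. The equations of the flow hold for the Taylor series, and hence for these meromorphic functions. ∎

**Remark 2.** When $X$ has infinitely many entries, Theorem 3 gives solutions as formal series in $t$. We make no claim about their convergence for general data.

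## 4. Darboux–Bäcklund transformations

### 4.1 DBTs for the hierarchy

Let $\Theta$ be a row of $N$ solutions of (11), with $N$ even. Let $\Omega_h$ be a skew matrix of their potentials, and assume that
$$\tau_h:=\operatorname{Pf}\Omega_h\neq0 .$$
For a solution $\Psi$, choose a column $v$ of potentials of the pairs $(\Theta^j,\Psi)$, and define
$$c_h=\Omega_h^{-1}v_h,\qquad\tilde\Psi_x=\Psi_x-\Theta_xc_{h(x)},\qquad\tilde\omega_h=\omega_h+v_h(\Phi)^Tc_h(\Psi).\tag{21}$$

Number the nodes of a cell $x=1,\dots,4p$ counterclockwise, and give the label $x-1$ to the link before $x$. Let $e_x$ and $K_x$ be the rows of the identity matrix and of $K=K^f$. Define $4p\times4p$ matrices $R,S$ by their rows:
$$\begin{aligned}
V_x&=\sum_{y<x}\big(\Theta_y^TK_y-(K\Theta)_y^Te_y\big),\\
R_x&=\frac{\tau_{x-1}}{\tau_{h(x)}}\big(e_x-\Theta_x\Omega_{x-1}^{-1}V_x\big),\qquad
S_x=\frac{\tau_{h(x)}}{\tau_x}\big(K_x-(K\Theta)_x\Omega_{x-1}^{-1}V_x\big).
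\end{aligned}$$
Assume that each $R$ is invertible. With $W=w(\Theta)$, put
$$\tilde K^f=\text{off-diagonal part of }SR^{-1},\qquad \tilde u_x=u_x+\Theta_x(\Omega^{-1}W^T)_{h(x)} .\tag{22}$$

**Theorem 6.** *The matrices $\tilde K^f$ are symmetric. There is a unique $\tilde F$ such that all the $\tilde\Psi$ solve (11) with coefficients $\tilde K,\tilde F$, and the $\tilde\omega$ are their potentials. The solutions $\tilde u$ satisfy (13). If $\tilde L$ is nondegenerate and $K,F,u,\Theta,\Omega$ evolve by $\partial_X$, then so do $\tilde K,\tilde F,\tilde u$.*

*Proof.* *Spatial part.* At a corner put $q=Q(\Theta)$, $r=\Pi(\Theta)$ and $s=r\Omega_h^{-1}q^T$. We have $\Omega_{h'}=\Omega_h+q^Tr-r^Tq$. The Pfaffian is affine along such rank-two directions, so $\tau_{h'}=(1+s)\tau_h$. Also, $\Omega_{h'}\Omega_h^{-1}$ multiplies both $q^T$ and $r^T$ by $1+s$.

The quantities $\tilde\Psi,\tilde\omega$ do not change when a constant combination of the $\Theta^j$ is subtracted from $\Psi$ or $\Phi$, with the potentials adjusted accordingly. We may therefore compute with $v_h=0$. Then
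$$v_{h'}=q^T\Pi-r^TQ,\qquad c_{h'}=\frac{\Omega_h^{-1}v_{h'}}{1+s},$$
and consequently
$$Q-qc_{h'}=\frac{Q}{1+s},\qquad \tilde\omega_{h'}-\tilde\omega_h=\Big(1-\frac{s}{1+s}\Big)Q\wedge\Pi .$$
For general $v$ this says that $\tau_h(\Psi_x-\Theta_xc_h)$ is the same for all links $h$ at $x$, and that
$$\tilde\omega_{h'}-\tilde\omega_h=\frac{\tau_h}{\tau_{h'}}(Q-qc_h)\wedge(\Pi-rc_h).\tag{23}$$

On a cell, normalize $v$ to vanish on the link $0$. Let $\psi$ be the vector of values of $\Psi$ on the cell, which is arbitrary. Then $v_{x-1}=V_x\psi$ and $\tilde\Psi_x=R_x\psi$. So the $\tilde\Psi_x$ are independent forms on the cell, and (23) equals
$$R_x\psi\wedge S_x\psi=\tilde\Psi_x\wedge(\tilde K^f\tilde\Psi)_x .$$
Summing around the cell shows that $\tilde K^f$ is symmetric. Summing around a node shows that $\sum_f(\tilde K^f\tilde\Psi)_x$ is a multiple of $\tilde\Psi_x$, and the multiplier is $\tilde F_x$.

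*One-sided solutions.* The row $\tilde u$ is the transform (21) of $u$ with $v=-W^T$. Evaluating it with a link in the relevant half-plane gives the vanishing conditions in (13). The normalized potentials are
$$\tilde w=w-Wc,\qquad\tilde\Lambda=\Lambda+W\Omega^{-1}W^T .$$
The added term is skew, so (14) persists.

*Temporal part.* By (15), $\partial\Theta=uZW$, $\partial\Omega=-W^TZW$ and $\partial v=-W^TZw$. Hence $\partial c=-\Omega^{-1}W^TZ\tilde w$, and
$$\partial\tilde\Psi=(u+\Theta\Omega^{-1}W^T)Z\tilde w=\tilde uZ\tilde w,\qquad \partial\tilde\omega=-\tilde w(\Phi)^TZ\tilde w(\Psi).$$
For $\Psi=u$, the additional terms $-uZg$ and $-vZg$ contribute $-\tilde uZg$. So $\partial\tilde u=-\tilde uZ\tilde\Lambda^T$. These are the equations (15) for the new data, and the uniqueness argument of Theorem 3 gives the equations for $\tilde K$ and $\tilde F$. ∎

### 4.2 DBTs for the Toda-type system on the king's lattice

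Theorem 6 applies to every solution of (6), (7) with $ABCD\neq0$. To see this, we first check that $\tilde L$ does not depend, up to gauge, on how $A$ and $B$ are shared between cells.

Transferring an amount $\kappa$ of the coupling on a link $h=\{x,y\}$ from one cell to the other changes only $\omega_h$, by $\pm\kappa\,Q_x\wedge Q_y$. This has the form of a corner jump. By the computation leading to (23), $\tilde\Psi$ changes only by a gauge transformation, and $\tilde\omega_h$ changes by a multiple of $\tilde\Psi_x\wedge\tilde\Psi_y$. The latter is again a transfer.

Now share the couplings equally, and let $\Theta$ solve $L\Theta=0$, $\dot\Theta=M\Theta$. By Theorem 2, $M$ is a sum over columns and rows. By the Proposition, each summand acts on $(K,F,\Theta)$ as some $\partial_X$, plus an infinitesimal gauge transformation and an infinitesimal transfer. It therefore induces a variation of $\Omega$ that is compatible with (12) and vanishes far from its line. These two properties determine the variation uniquely. The sum of the variations defines $\dot\Omega$, so $\Omega$ is obtained by a quadrature.

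By Theorem 6, $\tilde L$ then evolves by $\partial_X$ up to gauge. Provided $\tilde A\tilde B\tilde C\tilde D\neq0$, the Proposition shows that a gauge transform of $\tilde L$ is a new solution of (6), (7). Its auxiliary fields are the same combinations of the expressions (10), formed with $\tilde\theta,\tilde\varphi$.

**Example.** Constant fields with $\xi^+=\xi^-$ and $\eta^+=\eta^-$ solve (6), (7). Take them real, with $A,B,C,D>0$ and $F>2(A+B+C+D)$. Let $\ell(z,y)$ and $\nu(z,y)$ be the eigenvalues of $L$ and $M$ on $z^my^n$. Choose
$$\Theta^j=z_j^my_j^ne^{\nu(z_j,y_j)t},\qquad \ell(z_j,y_j)=0,\qquad j=1,2 .$$
If $z_1z_2\neq1$, translation covariance gives $\tau_h=c+\kappa_h\Theta^1\Theta^2$. Here $c$ is an arbitrary constant, the product is taken at the lower or left end of $h$, and $\kappa_h$ depends only on the direction of $h$.

Take $z_1=1$ and $y_1>1$, so that $\partial_y\ell\ne0$ there. Let $(z_2,y_2)$ approach $(1,1/y_1)$ along the curve $\ell=0$. Summing (12) across a cell gives $(z_1z_2-1)\kappa_h\to-y_1\partial_y\ell(1,y_1)$ for vertical links. Thus both values of $\kappa_h$ become large, while their difference stays bounded.

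If $c$ has their sign, then $\tau_h$ never vanishes, and $R\to1$, $S\to K$ uniformly in $m,n,t$. For $(z_2,y_2)$ close enough to the limit point, all the nonvanishing assumptions of this section therefore hold. We obtain real solutions of (6), (7), regular for all $m,n,t$, whose gauge invariants are rational functions of the exponential $\Theta^1\Theta^2$.
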